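# Universal non-local correlation functions and momentum distribution of the dilute 1D Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract:** The first correction to the Tonks–Girardeau correlation functions is known for the Lieb–Liniger gas, where it follows from the Bethe ansatz and can be expressed through the statistical parameter $\alpha\simeq1-2/\gamma$. We prove that it holds without integrability. Consider any repulsive interaction of finite range $R_0$ and scattering length $a$, in the thermodynamic limit at density $\rho$. The ground-state one-body density matrix and all $M$-point density correlations equal their Tonks–Girardeau values plus $\rho a$ times an explicit function that does not depend on the potential. The error is of order $\varepsilon^{3/2}$ up to logarithms, where $\varepsilon=\rho\max(R_0,|a|)$. The first-order corrections to the momentum tail and the static structure factor follow, with $\alpha=(1-\rho a)^{-1}$.

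**Keywords:** Correlation function, Momentum distribution, Structure factor, Scattering length, Dilute Bose gas

## I. Introduction

Girardeau showed in 1960 that impenetrable bosons on a line have the density correlations of free fermions [1], and Lenard obtained their one-body density matrix [2]. This Tonks–Girardeau (TG) gas is the infinite-coupling limit of the Lieb–Liniger model [3].

Corrections in the inverse coupling $1/c$ have been studied with the exact solution of that model. The first correction to the one-body density matrix was found in [4,5], and that to the pair correlation and structure factor in [6,7]. Granet and Essler reached order $1/c^2$ for density correlations [8]. Nandani and Guan [9], building on [10], wrote the first-order pair correlation and the $p^{-4}$ momentum tail [11] in terms of the statistical parameter $\alpha=1-2/\gamma$, with $\gamma=c/\rho$.

Hard rods are a second solvable case. Removing the excluded length turns them into free fermions [12,1]. Their correlations were computed by Monte Carlo in [13], and Gamayun and Panfil recently expressed their pair correlation through the spacing distributions of the sine process [14].

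A general potential has no exact solution. Universality of its low-density energy was suggested in [15]. Agerskov, Reuvers and Solovej proved that the energy per particle is $\frac{\pi^2}{3}\rho^2(1+2\rho a+\dots)$ [16], and later treated fermions with spin [17]. These theorems concern the energy. We know of no corresponding theorem for correlation functions in the thermodynamic limit.

In this paper we prove the first-order formulas for every repulsive finite-range potential, for either sign of $a$ and for every order $M$. The proof maps the interacting ground state to a fermionic state with very few quasiparticles, and shows that such a state has the local correlations of the Fermi sea.

Several ingredients come from earlier work:

- the excluded-length coordinates [12,1];
- Dyson's lemma [18], and its one-dimensional use with close pairs discarded [19,16];
- the idea of keeping only low momenta in that lemma [20];
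- the removal of one particle from the eigenvalue equation [21].

Our stability estimate for the Fermi sea uses a fermionic form of Gaussian interpolation. It is related in spirit to the density estimates of [22].

Section II states the result, and Section III constructs the fermionic state. Section IV completes the proof. Section V treats the momentum tail and the structure factor, and Section VI concludes. Three appendices contain the technical estimates.

## II. Model of interest and main result

With $\hbar=2m=1$, consider $N$ bosons on $[0,L]$ with Dirichlet walls and Hamiltonian

$$H=-\sum_{j=1}^N\partial_{x_j}^2+\sum_{i<j}v(x_i-x_j).$$

The potential $v\neq0$ is an even, nonnegative, finite measure supported in $[-R_0,R_0]$, possibly with a hard core added.

The scattering solution $f$ is the even solution of $f''=\frac12vf$ that vanishes on the core and equals $x-a$ for $x\ge R_0$. On $[0,\infty)$ it satisfies $f\ge0$ and $0\le f'\le1$. Hard rods of length $a$ are included, and so is $v=2c\delta$, for which $a=-2/c$.

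We choose units with $\rho=N/L=1$, fix $\varepsilon>0$ with $R_0,|a|\le\varepsilon$, and put $\alpha=(1-a)^{-1}$. Constants never depend on $v$, $\varepsilon$ or $N$.

Let $\psi\ge0$ be the normalized ground state, extended by zero outside the box, and let $E$ be its energy. Define

$$g_1(x)=\int\psi(x_1+x,x_2,\dots,x_N)\,\psi(x_1,\dots,x_N)\,dx_1\cdots dx_N .$$

For $M\ge2$, label the particles in increasing order and define $g_M(0,x_2,\dots,x_M)$ on $0<x_2<\dots<x_M$ by

$$\int F\,g_M=\frac1N\Big\langle\sum_{i_1<\dots<i_M}F(x_{i_2}-x_{i_1},\dots,x_{i_M}-x_{i_1})\Big\rangle .$$

Put $s(x)=\sin(\pi x)/(\pi x)$ and $s(y'|y)=\det[s(y_i'-y_j)]$. The free-fermion correlations are $g_M^F(x)=s(x|x)$. With $x_1=0$, define

$$\delta g_M=-\sum_{l=2}^M\partial_{x_l}\Big[(l-1-x_l)\,g_M^F(x)+\int_0^{x_l}g_{M+1}^F(x,t)\,dt\Big].\tag{1}$$

For $y=(y_0,\dots,y_k)$ with $y_0=0$, and $y'=(y_0',\dots,y_k')$, introduce the Fredholm minor

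$$J_k(y'|y)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{[0,y_k']^n}s(y',z\,|\,y,z)\,dz .$$

Then set

$$g_1^{\rm rod}(x;a)=\sum_{k\ge0}\alpha^k\int_{0<x_1<\dots<x_k<x}J_k(\alpha y'|\alpha y)\,dx_1\cdots dx_k,\tag{2}$$

where $y_j=x_j-ja$, $y_j'=x_{j+1}-ja$, $x_0=0$ and $x_{k+1}=x$. At $a=0$ this is the TG density matrix $g_1^{TG}$. Define $\delta g_1=\partial_ag_1^{\rm rod}|_{a=0}$.

Since $s(y'|y)$ is a Gram determinant of plane waves with momenta at most $\pi$, it and its partial derivatives of any fixed order are bounded independently of its size. For bounded $x$, the integrands in (2) and their derivatives up to second order are therefore $O(C^k)$. The series converges and may be differentiated termwise.

**Theorem.** *For every $r\ge1$ and $M\ge2$ there are $C,\varepsilon_0>0$, depending only on $r$ and $M$, such that for $\varepsilon\le\varepsilon_0$*

$$\limsup_{N\to\infty}\int_{0<x_2<\dots<x_M<r}\big|g_M-g_M^F-a\,\delta g_M\big|\le C\varepsilon^{3/2}|\ln\varepsilon|^{3M+1},\tag{3}$$

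$$\limsup_{N\to\infty}\ \sup_{0\le x\le r}\big|g_1(x)-g_1^{TG}(x)-a\,\delta g_1(x)\big|\le C\varepsilon^{3/2}|\ln\varepsilon|^{4}.\tag{4}$$

For $M=2$ and $a=-2/c$, Eq. (1) is the Lieb–Liniger correction of [6,9]. Spinless fermions have the same density correlations as bosons with a hard point core [1]. Hence (3) holds for them as well, with the odd-wave scattering length.

## III. Mapping onto free fermions

### III.1 Two preliminary estimates

Put $R=2\varepsilon$. We write $H=\sum_jh_j$, where $h_j$ acts on particle $j$ while the set $X$ of the other positions is frozen. Its quadratic form is

$$h_X(\phi)=\int|\phi'|^2+\frac12\sum_{z\in X}\int|\phi(x)|^2\,v(x-z)\,dx .$$

**Lemma 1.** *Let $\mathcal F=\{x:\operatorname{dist}(x,X)>R\}$. There are constants $c_0,C_0$ such that for $0\le\lambda\le c_0\varepsilon^{-2}$*

$$h_X(\phi)\ge\int_{\mathcal F}|\phi'|^2+\Big(\frac1{R-a}-C_0\lambda\varepsilon\Big)\sum_{\partial\mathcal F}|\phi|^2+\lambda\int_{\mathbb R\setminus\mathcal F}|\phi|^2 .$$

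**Lemma 2.** *For small $\varepsilon$ and large $N$, the number $n(I)$ of particles in any unit interval $I$ satisfies $\langle e^{\sqrt{n(I)}}\rangle\le C$ in the ground state.*

Both are proved in Appendix A. From now on $\lambda=20$, and $b$ and $a'$ are defined by

$$\frac1b=\frac1{R-a}-C_0\lambda\varepsilon,\qquad a'=R-b .$$

For small $\varepsilon$ we have $a'=a+O(\varepsilon^3)$, $|a'|<R$ and $\varepsilon\le b\le4\varepsilon$.

### III.2 Rod coordinates

On the ordered sector let $\Delta_i=x_{i+1}-x_i$. Call a particle *near* if it has a neighbour within distance $R$, and *far* otherwise. Define new coordinates by

$$y_1=x_1,\qquad y_{i+1}-y_i=\begin{cases}\Delta_i-a',&\Delta_i>R,\\ b\Delta_i/R,&\Delta_i\le R.\end{cases}$$

This map is injective and changes distances between particles by at most a factor 2. A particle is near exactly when it has a neighbour within $y$-distance $b$.

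Let $\omega$ be the set of $y$-positions of the near particles. Both the Jacobian of the map and the new length $y_N+L-x_N$ of the box depend only on $\omega$. We add an empty segment of length $2b$ and close the box into a ring. Its length $\ell_\omega$ satisfies

$$|\ell_\omega-N(1-a)|\le C\big(\varepsilon^3N+\varepsilon|\omega|+1\big).\tag{5}$$

For fixed $\omega$, regard $\psi$ as a function of the $y$-positions of the far particles. Extend it antisymmetrically, and set it to zero where one of them is within $b$ of another particle or lies in the added segment. After normalization this is a state $\Psi_\omega$ of $N-|\omega|$ fermions on the ring. We write $\mathbb E$ for the average over $\omega$ under $\psi^2$.

When a far particle moves between its neighbours and stays far, all other $y$-coordinates remain fixed. Lemma 1 therefore gives

$$E\ge\mathbb E\sum_{j\ \rm far}\int\Big[\int_{\mathcal F_j}|\partial_{y_j}\Psi_\omega|^2dy_j+\frac1b\sum_{\partial\mathcal F_j}|\Psi_\omega|^2\Big]+\lambda\,\mathbb E|\omega| .\tag{6}$$

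Here $\mathcal F_j$ consists of the points at $y$-distance more than $b$ from all other particles, and the outer integral is over the other far particles.

### III.3 The number of quasiparticles

The function $\Psi_\omega$ has jumps, so its kinetic energy is infinite. We use a bounded dispersion instead. Fix a smooth even function $G(p)\le p^2$, nondecreasing in $|p|$, with $G=p^2$ for $|p|\le4$ and $G=25$ for $|p|\ge6$.

**Lemma 3.** *Let $Y$ be a finite subset of a ring of length at least 1, and let $\mathcal F=\{y:\operatorname{dist}(y,Y)>b\}$. Extend $\phi\in H^1(\mathcal F)$ by zero. Then, with $p=-i\partial_y$ and distances taken on the ring,*

$$\int_{\mathcal F}|\phi'|^2+\frac1b\sum_{\partial\mathcal F}|\phi|^2\ge\langle\phi,G(p)\phi\rangle-Cb^3\int|\phi(y)|^2\Big(1+\sum_{z\in Y}\frac1{(1+|y-z|)^2}\Big)dy .$$

The proof is in Appendix B.

Put $k_F=\pi\alpha$ and $\mu=k_F^2$. Let $\Omega$ be the Fermi sea on the ring, with the modes $|k|\le k_F$ filled. In terms of the fermion operators $\hat c_k$, the quasiparticle operators are $\hat d_k=\hat c_k^\dagger$ for $|k|\le k_F$ and $\hat d_k=\hat c_k$ otherwise. For a state $\Psi$ define

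$$\nu_k=\|\hat d_k\Psi\|^2,\qquad Q(\Psi)=\sum_k|G(k)-\mu|\,\nu_k .$$

**Proposition.** *For small $\varepsilon$ and large $N$,*

$$\mathbb E\,Q(\Psi_\omega)+\mathbb E|\omega|\le C\varepsilon^3N.\tag{7}$$

*Proof.* Insert Lemma 3 into (6). The sum of $(1+|y_j-y_l|)^{-2}$ over pairs is at most a constant times the sum of the squared occupations of unit cells. Its mean is $O(N)$ by Lemma 2. Thus

$$E\ge\mathbb E\sum_kG(k)\langle\hat c_k^\dagger\hat c_k\rangle_{\Psi_\omega}+\lambda\,\mathbb E|\omega|-C\varepsilon^3N .$$

For each $\omega$, the sum over $k$ equals

$$\mu(N-|\omega|)+\sum_{|k|\le k_F}(k^2-\mu)+Q(\Psi_\omega).$$

The middle term is $-2k_F^3\ell_\omega/(3\pi)+O(1)$. Using (5) and $\mu<16$, we find

$$E\ge\frac{\pi^2\alpha^2}{3}N+\mathbb E\,Q(\Psi_\omega)+\mathbb E|\omega|-C\varepsilon^3N-C .$$

Appendix C constructs a trial state that gives

$$E\le\frac{\pi^2\alpha^2}{3}N+C\varepsilon^3N\tag{8}$$

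for large $N$. Comparing the two bounds proves (7). ∎

These bounds also determine the second-order term of the energy. We need that fact only as an intermediate step.

## IV. Non-local correlation functions

### IV.1 Stability of the Fermi sea

**Lemma 4.** *Let $O$ be a bounded, number-conserving operator acting on the fermions in a fixed interval $I$. Let $O_z$ be its translate by $z$ on a ring of length $\ell$, and put $A=\int_0^\ell O_z\,dz$. If $\Psi$ has at most $2\ell$ particles, $0<\eta<\frac12$ and $\ell>\max(|I|,1/\eta)$, then*

$$|\langle A\rangle_\Psi-\langle A\rangle_\Omega|\le C_I\|O\|\Big(\eta\ell+\sqrt{\ell\,Q(\Psi)\ln(1/\eta)}\Big).$$

*Proof.* We may assume $O=O^\dagger$ and $\|O\|=1$. Introduce a second copy of the fermions, with operators $\hat c'_k$ and $\hat d'_k$, and put

$$\xi_\theta=\exp\Big[\theta\sum_k(\hat c_k^\dagger\hat c'_k-\hat c_k'^\dagger\hat c_k)\Big]\,\Psi\otimes\Omega,\qquad0\le\theta\le\frac\pi2 .$$

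This unitary rotates the two copies into each other. The first copy is in the state $\Psi$ at $\theta=0$ and in $\Omega$ at $\theta=\pi/2$. Moreover, $\|\hat d'_k\xi_\theta\|^2=\nu_k\sin^2\theta$.

With $B_k=[\hat c_k,A]$ we have

$$\partial_\theta\langle A\rangle_{\xi_\theta}=2\operatorname{Re}\sum_k\langle B_k^\dagger\hat c'_k\rangle_{\xi_\theta}.$$

For $|k|>k_F$ the summand is at most $\sqrt{\nu_k}\,\|B_k\xi_\theta\|$ in modulus. For $|k|\le k_F$ we anticommute $\hat c_k'=\hat d_k'^\dagger$ to the left and obtain $\sqrt{\nu_k}\,\|B_k\|$.

Two bounds on $B_k$ are needed. First, $B_{k,z}=[\hat c_k,O_z]$ is an odd operator supported in $I+z$, with norm at most $2\sqrt{|I|/\ell}$. Odd operators with disjoint supports anticommute. Hence

$$\|B_k\|^2\le\|\{B_k^\dagger,B_k\}\|\le\iint\|\{B_{k,z}^\dagger,B_{k,z'}\}\|\,dz\,dz'\le16|I|^2 .$$

Second, $O_z$ commutes with the particle number $N_{I+z}$ in its interval. Parseval's identity and Cauchy–Schwarz give

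$$\sum_k\|B_k\xi_\theta\|^2\le|I|\int dz\int_{I+z}dy\,\|[\hat c(y),O_z]\xi_\theta\|^2\le4|I|\int\langle N_{I+z}\rangle_{\xi_\theta}dz\le C|I|^2\ell .$$

For $|k|>4$ we have $G(k)-\mu\ge1$, so the second bound shows that these modes contribute at most $C_I\sqrt{\ell Q}$.

For $|k|\le4$ use the first bound. Modes within $\eta$ of $\pm k_F$ contribute at most $C_I\eta\ell$, because $\nu_k\le1$. On the remaining modes, $\sum|k^2-\mu|^{-1}\le C\ell\ln(1/\eta)$. Cauchy–Schwarz and integration over $\theta$ finish the proof. ∎

### IV.2 Observables in rod coordinates

Constants may now depend on $r$ and $M$. Put $m=|\ln\varepsilon|^3$ and $I=[0,2r+1]$.

Consider a marked particle, placed at $x_0=y_0=0$, followed by particles at $x_1<\dots<x_k$. Let $y$ and $y'$ be as in (2), with $a'$ in place of $a$. Write $\hat c(y)=\hat c(y_k)\cdots\hat c(y_0)$, and let $P_t$ project on the absence of fermions in $[0,t]$.

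For the density correlations, take a measurable $F$ with $|F|\le1$, supported in $x_M<r$, and set

$$V=\sum_k\int_{D_k}F_k\;\hat c(y)^\dagger P_{y_k}\hat c(y)\,dx_1\cdots dx_k,\qquad F_k=\sum_{0<j_2<\dots<j_M=k}F(x_{j_2},\dots,x_{j_M}).$$

Here $D_k$ is the set where $x_k<r$ and all gaps between $0,x_1,\dots,x_k$ exceed $R$.

For $g_1(x)$, set

$$V=\sum_k\int_{D_k'}\hat c(y')^\dagger P_{y_k'}\hat c(y)\,dx_1\cdots dx_k .$$

For $k\ge1$, $D_k'$ is the set where all gaps between $0,x_1,\dots,x_k,x$ exceed $R$. The term $k=0$ is unrestricted.

This second operator moves the marked particle past $k$ others and shifts each of them by $a'$. Since $|a'|<R$, the marked configuration determines $k$, both before and after the move. The move is therefore an injective, measure-preserving map of marked configurations.

In either case define

$$O=\mathbf 1(N_I\le m)\int_0^1V_z\,dz,$$

where $V_z$ is the translate of $V$ by $z$. The operator $O$ acts in $I$ and conserves $N_I$. Its norm is at most $m^M$ in the first case. In the second case it is at most $m$ by the Schur test, and we put $M=1$.

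Let $\mathcal G$ denote $\int Fg_M$ or $g_1(x)$, respectively. We claim that

$$\Big|\mathcal G-\frac1N\mathbb E\langle A\rangle_{\Psi_\omega}\Big|\le Cm^M\varepsilon^{3/2}\tag{9}$$

for large $N$.

Call a particle *bad* if the window of $x$-radius $4r+4$ around it contains a near particle, a wall, or more than $m$ particles. A near particle lies in at most $2m$ windows that contain no more than $m$ particles. By Lemma 2, the overfull windows contribute $O(\varepsilon^3N)$, even when weighted by a fixed power of their occupation. The windows containing a wall contribute $O(1)$. With (7), the mean number of bad particles is at most $Cm\varepsilon^3N$.

For a marked particle that is not bad, the density observable and its fermionic counterpart coincide. The difference in (9) is thus $O(m^M\varepsilon^3)$ in the diagonal case.

In the off-diagonal case, both quantities are integrals of the wave function before a move times the wave function after it. If the marked particle is not bad, and is still far after the move, the two moves agree. They leave $\omega$, and hence the Jacobian, unchanged.

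If the fermionic move produces a gap of at most $b$, its contribution vanishes by the definition of $\Psi_\omega$. In every other remaining term, the marked particle is bad before the move or near after it. Both moves are injective and preserve measure. By Cauchy–Schwarz, these terms total at most $C(m\varepsilon^3N\cdot N)^{1/2}$. This proves (9).

### IV.3 Proof of the theorem

Apply Lemma 4 to each $\Psi_\omega$ with $\eta=\varepsilon^3$, and average over $\omega$. By (7) and Jensen's inequality,

$$\frac1N\mathbb E\big|\langle A\rangle_{\Psi_\omega}-\langle A\rangle_\Omega\big|\le Cm^M\varepsilon^{3/2}|\ln\varepsilon|^{1/2}.\tag{10}$$

As $\ell\to\infty$, the restriction of $\Omega$ to $I$ converges in norm to that of the infinite Fermi sea of density $\alpha$. In that state the probability of $n$ particles in $I$ is at most $C^n/n!$. The cutoff $N_I\le m$ can therefore be removed with error $O(\varepsilon^3)$. Also, $\mathbb E\ell_\omega/N=\alpha^{-1}+O(\varepsilon^3)$ by (5) and (7).

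Wick's theorem gives

$$\langle\hat c(y')^\dagger P_{y_k'}\hat c(y)\rangle=\alpha^{k+1}J_k(\alpha y'|\alpha y).$$

Combining this with (9) and (10), and up to the errors in (3) and (4), we obtain

$$\int Fg_M\simeq\sum_k\alpha^k\int_{D_k}F_k\,J_k(\alpha y|\alpha y),\qquad g_1(x)\simeq\sum_k\alpha^k\int_{D_k'}J_k(\alpha y'|\alpha y).\tag{11}$$

The errors are uniform in $F$ and $x$.

The integrands vanish when an $x$-gap equals $a'$, because two rows or two columns of the determinants then coincide. Enlarging $D_k$ and $D_k'$ to the full simplices therefore costs $O(\varepsilon^2)$. Replacing $a'$ by $a$ costs $O(\varepsilon^3)$. The second expression in (11) is now (2), and Taylor's formula in $a$ proves (4).

For the first expression, Taylor's formula gives

$$\alpha^kJ_k(\alpha y|\alpha y)=J_k(x|x)-a\sum_{j=1}^k\partial_{x_j}\big[(j-x_j)J_k(x|x)\big]+O(C^ka^2).$$

Integrate over the variables that do not appear in $F$. Derivatives in those variables contribute nothing, since $J_k$ vanishes at coinciding points.

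After this integration, $J_k(x|x)$ becomes the joint density of the $j_2$-th, …, $j_M$-th points to the right of a given point of the sine process. Summing over $j_2,\dots,j_M$ gives $g_M^F$. The index $j_l$ equals $l-1$ plus the number of additional points in $(0,x_l)$. The same sum weighted by $j_l$ is therefore

$$(l-1)g_M^F+\int_0^{x_l}g_{M+1}^F(x,t)\,dt .$$

This yields (1). Taking the supremum over $F$ proves (3). ∎

## V. Large momentum tail and static structure factor

### V.1 The momentum tail

The short-distance behaviour of (2) follows from

$$s(y_0',y_1'|y_0,y_1)=\frac{\pi^2}{3}(y_1-y_0)(y_1'-y_0')+\text{terms of degree at least }4 .$$

Keeping this leading term, the contributions of $k=0$ and $k=1$ are

$$s(\alpha x)+\frac{\pi^2\alpha^3}{18}x^3\qquad\text{and}\qquad\frac{\pi^2\alpha^3}{3}\int_0^x(t-a)(x-a-t)\,dt .$$

All omitted terms have total degree at least five in $(x,a)$. Hence

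$$g_1^{TG}=1-\frac{\pi^2}{6}x^2+\frac{\pi^2}{9}|x|^3+O(x^4),\qquad\delta g_1=-\frac{2\pi^2}{3}x^2+\frac{\pi^2}{3}|x|^3+O(x^4).$$

At $a=-2/c$ these agree with the Lieb–Liniger coefficients of [11].

Let $w(p)=\int g_1(x)e^{-ipx}dx$ be the momentum distribution. Its weight at momenta of order $1/x$ is measured by

$$W(x)=\int16\sin^4\Big(\frac{px}2\Big)w(p)\,\frac{dp}{2\pi}=6-8g_1(x)+2g_1(2x).$$

A pure tail $\mathcal C/p^4$ gives $W=\frac23\mathcal Cx^3$. In the thermodynamic limit, (4) implies, uniformly for $0<x\le1$,

$$W(x)=W^{TG}(x)+a\,\frac{8\pi^2}{3}x^3\big(1+O(x)\big)+O\big(\varepsilon^{3/2}|\ln\varepsilon|^4\big),$$

where $W^{TG}=\frac{8\pi^2}{9}x^3(1+O(x))$.

In this averaged sense the tail amplitude is $\frac{4\pi^2}{3}(1+3a)$, which equals $\frac{4\pi^2}{3}\alpha^3$ to first order. The amplitude found in [9] for the $\delta$-gas therefore applies to all the potentials considered here. When $|a|$ is comparable to $\varepsilon$, the correction exceeds the error for $1\ll p\ll\varepsilon^{-1/6}$, up to logarithms.

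### V.2 Static structure factor

For $M=2$, Eq. (1) becomes $\delta g_2=-\Lambda'$, where

$$\Lambda(x)=1-s(x)^2-2\int_0^xs(t)^2dt+2s(x)\int_0^xs(t)s(x-t)\,dt .$$

The structure factor is $S(k)=1+\int(g_2(|x|)-1)e^{-ikx}dx$. Insert any fixed bounded window of compact support into this integral. By (3), the windowed structure factor then equals, uniformly in $k$ and with error $O(\varepsilon^{3/2}|\ln\varepsilon|^7)$, the correspondingly smoothed version of

$$\min\Big(\frac{|k|}{2\pi},1\Big)-2ak\int_0^\infty\Lambda(x)\sin(kx)\,dx .$$

At large $x$ we have $\Lambda(x)=1/(\pi^2x)+O(x^{-2}\ln x)$. The expression above therefore has slope $(1-2a)/2\pi$ at $k=0^+$. This is the first-order form of the Luttinger parameter $K=\alpha^{-2}$.

## VI. Conclusion

We have proved that the scattering length alone determines the first correction to the correlation functions of a dilute 1D Bose gas in the thermodynamic limit. The result covers the one-body density matrix and density correlations of every order, with constants that are uniform in the potential. The statistical parameter of the strongly coupled Lieb–Liniger gas becomes $\alpha=(1-\rho a)^{-1}$.

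The theorem concerns the ground state, finite-range repulsion, and distances up to a fixed multiple of the mean spacing. It does not establish large-distance exponents, the tail at momenta of order $1/R_0$, or the second-order terms of the correlation functions.

## Appendix A: Proofs of Lemmas 1 and 2

**Proof of Lemma 1.** On $[0,R]$ let $\mathcal E(\phi)=\int|\phi'|^2+\frac12\int|\phi|^2v$, counting half of any atom at $0$. Write $\phi=\phi(R)f/f(R)+\phi_0$. The scattering equation gives Dyson's identity

$$\mathcal E(\phi)=\frac{|\phi(R)|^2}{R-a}+\mathcal E(\phi_0).\tag{A1}$$

Since $\phi_0(R)=0$ and $0\le f\le f(R)$,

$$\sup_{[0,R]}|\phi|^2\le2|\phi(R)|^2+2R\,\mathcal E(\phi_0).\tag{A2}$$

A component of $\mathbb R\setminus\mathcal F$ has the form $[z_--R,z_++R]$ with $z_\pm\in X$. Consecutive points of $X$ in its inner part $[z_-,z_+]$ are at most $2R$ apart.

On each of the two outer pieces, keep only the potential centred at $z_-$ or $z_+$, and apply (A1). Let $q$ be the sum of the two remainders $\mathcal E(\phi_0)$ and the energy in the inner part. The energy in the component is at least $q+\sum|\phi|^2/(R-a)$, the sum being over its two endpoints.

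It remains to bound the mass in the component. By (A2), on the outer pieces and on the inner points within $R$ of $z_-$,

$$|\phi|^2\le C\sum|\phi|^2+C\varepsilon q .$$

For any other inner point $x$ there is $z\in X\cap[z_-,z_+]$ with $x-3R\le z\le x-R$. Apply (A1) on $[z,z+R]$ and integrate $\phi'$ from $z+R$ to $x$. This bounds $|\phi(x)|^2$ by $C\varepsilon$ times the inner energy in $[x-3R,x]$. Integrating over $x$ gives

$$\int_{z_--R}^{z_++R}|\phi|^2\le C\varepsilon\sum|\phi|^2+C\varepsilon^2q .$$

Multiply by $\lambda\le c_0\varepsilon^{-2}$, with $c_0$ small, and sum over the components. ∎

**Proof of Lemma 2.** Take $\lambda=c_0\varepsilon^{-2}$ in Lemma 1, decreasing $c_0$ so that the boundary coefficient is at least $1/(6\varepsilon)$. On an interval of length at most $d$, the mass is bounded by $2d|\phi(\text{endpoint})|^2+2d^2\int|\phi'|^2$. Hence

$$h_j\ge c_1(d_j+\varepsilon)^{-2},\tag{A3}$$

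where $d_j$ is the distance between the two particles enclosing $x_j$. For an outermost particle we put $d_j=\infty$.

Let $E'$ be the ground-state energy of $N-1$ particles in the same box. Recall that the bosonic ground-state energy is also the minimum without any symmetry constraint.

Multiply the $(N-1)$-particle ground state by

$$\zeta=\min\{(\operatorname{dist}(x,X\cup\{0,L\})-\varepsilon)_+,\,1\},$$

where $x$ is the position of an added particle. This particle does not interact with the others. For every $X$ we have $\int\zeta^2dx\ge c_2L$, and $|\nabla\zeta|^2\le2$. Thus $E\le E'+C$, and consequently $H-E\ge h_j-C$.

Let $\kappa(x)=e^{-|x-z|}$, with $z$ the centre of $I$. Put

$$n_\kappa=\sum_l\kappa(x_l),\qquad F_j=\kappa(x_j)^{1/2}e^{\sqrt{1+n_\kappa}} .$$

Then $|\nabla F_j|^2\le F_j^2$. The eigenvalue equation gives $\langle F_j\psi,(H-E)F_j\psi\rangle=\|\psi\nabla F_j\|^2$. Together with (A3), this yields

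$$\Big\langle e^{2\sqrt{1+n_\kappa}}\sum_j\kappa(x_j)\big[c_1(d_j+\varepsilon)^{-2}-C_1\big]\Big\rangle\le0 .$$

Choose a constant $d_*$ with $c_1/(2d_*)^2\ge2C_1$, and take $\varepsilon\le d_*$. An interval of length $d_*$ contains at most two particles with $d_j>d_*$, so all such particles contribute at most a constant to $n_\kappa$. Therefore

$$\big\langle e^{2\sqrt{1+n_\kappa}}(n_\kappa-C_2)\big\rangle\le0 .$$

It follows that $\langle e^{2\sqrt{1+n_\kappa}}\rangle\le C$. Finally, $n_\kappa\ge e^{-1/2}n(I)$. ∎

## Appendix B: Proof of Lemma 3

Each component of the complement of $\mathcal F$ is an interval $[z_--b,z_++b]$ with $z_\pm\in Y$. Define $u$ to equal $\phi$ on $\mathcal F$, to vanish on $[z_-,z_+]$, and to be linear on the two remaining ramps. Then $u\in H^1$ on the ring, and the left side of the lemma equals $\|u'\|^2$.

Choose a smooth, compactly supported $\vartheta$ with $0\le\vartheta\le1$ and $\vartheta(p)=1$ for $|p|\le10$. Put $u_1=\vartheta(p)u$ and $u_2=u-u_1$. Then

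$$\|u'\|^2\ge\langle u,Gu\rangle+\tfrac34\|u_2'\|^2.\tag{B1}$$

The function $\Gamma=25-G$ is nonnegative, smooth and compactly supported. Put $\chi=\Gamma(p)u$. Since $\|\phi\|\le\|u\|$ and $\Gamma\ge0$,

$$\langle\phi,G\phi\rangle\le\langle u,Gu\rangle+2|\langle u-\phi,\chi\rangle| .\tag{B2}$$

Cover the ramps by intervals $J$ as follows. If $z_+-z_-\le2b$, take the whole component. Otherwise take the two intervals $[z_\pm-b,z_\pm+b]$. These intervals have disjoint interiors and lengths between $2b$ and $4b$. Each contains its own point $z_J\in Y$, and $u-\phi$ is the restriction of $u$ to their union.

If $J^-$ and $J^+$ are the first and last subintervals of $J$ of length $b$, then

$$\int_Ju=\frac b2\Big(\int_{J^+}u'-\int_{J^-}u'\Big).$$

A constant slope cancels in this expression, which gains one power of $b$. With $m_J=\sup_J(|\chi|+|\chi'|+|u_1'|+|u_1''|)$, we obtain

$$\Big|\int_Ju\Big|\le Cb^3m_J+Cb^{3/2}\|u_2'\|_{L^2(J)},\qquad\int_J|u|\le Cb^2m_J+Cb^{3/2}\|u_2'\|_{L^2(J)} .$$

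Expanding $\chi$ around $z_J$ gives

$$2\Big|\int_J\bar u\chi\Big|\le Cb^3m_J^2+\tfrac12\|u_2'\|_{L^2(J)}^2 .$$

With (B1) and (B2), it follows that

$$\|u'\|^2\ge\langle\phi,G\phi\rangle-Cb^3\sum_Jm_J^2 .$$

The kernels of $\Gamma(p)$ and $\vartheta(p)$ are periodized Schwartz functions. Therefore

$$\sum_Jm_J^2\le C\int|u|^2\sigma,\qquad\sigma(y)=\sum_J(1+|y-z_J|)^{-2}\le C/b .$$

On the ramps $\int|u|^2\le b^2\|u'\|^2$. Hence

$$(1+Cb^4)\|u'\|^2\ge\langle\phi,G\phi\rangle-Cb^3\int|\phi|^2\sigma .$$

Divide by $1+Cb^4$ and use $G\le25$. ∎

## Appendix C: Proof of the upper bound (8)

Take $n=\lfloor c_3\varepsilon^{-3}\rfloor$ particles, with $c_3$ small, and put $\ell=n(1-a)-1$. Let $\Omega_n$ be the free Fermi ground state on $[0,\ell]$ with Dirichlet walls. Its energy is $E_F=\pi^2\alpha^2n/3+O(1)$.

We construct an interacting state in a box of length $\ell+(n-1)a$ with energy at most $E_F+C$. For large $N$, $\lceil N/n\rceil$ such boxes fit in $[0,N]$ with corridors of width $R$ between them. Discarding surplus particles cannot raise the ground-state energy. This proves (8), because the excess per particle is $O(1/n)=O(\varepsilon^3)$.

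**The trial state.** Let $D$ be the Slater determinant of $\Omega_n$, continued analytically to $\mathbb R^n$ and normalized on the ordered sector of $[0,\ell]^n$. In this appendix put $y_j=x_j-(j-1)a$ and $t_i=y_{i+1}-y_i=\Delta_i-a$. On the ordered sector define

$$\Phi=D(y)\prod_i\frac{f(\Delta_i)}{t_i},\qquad Z=\prod_i\zeta(\Delta_i+\Delta_{i+1}),\qquad\psi_T=Z\Phi .$$

Here $\zeta$ is $0$ below $4\varepsilon$, is $1$ above $5\varepsilon$, and is linear in between.

The factor $f(\Delta_i)/t_i$ differs from 1 only for $i$ in the set $\mathcal S=\{i:\Delta_i<\varepsilon\}$. On the support of $Z$, the pairs $(i,i+1)$ with $i\in\mathcal S$ are disjoint, and only neighbours interact.

Write $D=t_i\Theta_i$ and $\partial^{(i)}=\partial_{i+1}-\partial_i$. The function $\Theta_i$ is smooth and even in $t_i$, so $\Theta_i'=\partial^{(i)}\Theta_i/t_i$ is smooth too. From $-\nabla^2D=E_FD$ and the scattering equation we get, on the support of $Z$,

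$$(H-E_F)\Phi=-2\sum_{i\in\mathcal S}\big[t_if'(\Delta_i)-f(\Delta_i)\big]\,\Theta_i'\prod_{j\ne i}\frac{f(\Delta_j)}{t_j}.\tag{C1}$$

Integration by parts expresses $\langle\psi_T,(H-E_F)\psi_T\rangle$ as the sum of three terms:

1. the integral of $Z^2\Phi$ times (C1);
2. boundary terms at $\Delta_i=0$, where the part with $f'(0^+)$ cancels against the atom of $v$ and leaves a multiple of $af(0)^2\Theta_i\Theta_i'$, times the remaining factors;
3. the integral $\int|\nabla Z|^2\Phi^2$.

On $[0,\varepsilon]$ we have $f\le2\varepsilon$ and $|tf'-f|\le C\varepsilon$. In terms 1 and 2, the distinguished gap $\Delta_i$ therefore carries a weight of total mass $O(\varepsilon^3)$. Every other gap in $\mathcal S$ carries the weight $f^2d\Delta$, whose mass is also $O(\varepsilon^3)$.

**Integration over the other particles.** Let $\hat c(y)$ be the fermion field restricted to the $n$ occupied orbitals. It is defined for all real $y$, and its derivatives of any fixed order have bounded norm. Hence

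$$\mathcal P(y,y')=\frac{\hat c(y')\hat c(y)}{y'-y}\qquad\text{and}\qquad\frac{(\partial_{y'}-\partial_y)\mathcal P}{y'-y}$$

have bounded norm.

Fix the positions of $k$ pairs in $\mathcal S$. On the support of $Z$, the other particles have ordered $y$-coordinates in $[0,\ell]$, and the $y$-order of the pairs and single particles is the same as their $x$-order.

Integrate the square of $D/\prod_{i\in\mathcal S}t_i$ over the single particles, summing over their placement relative to the pairs. The result is at most $\|\mathcal P\cdots\mathcal P\,\Omega_n\|^2\le C^k$. The same bound holds with one $\mathcal P$ replaced by the second operator above.

Each pair ranges over a length $O(\ell)$. By Cauchy–Schwarz, terms 1 and 2 are bounded by

$$C\varepsilon^3\ell\sum_{k\ge0}\frac{(C\varepsilon^3\ell)^k}{k!}\le C .$$

For term 3 use $|\nabla Z|^2\le C\varepsilon^{-2}\sum_i\mathbf 1(\Delta_i+\Delta_{i+1}\le5\varepsilon)$ on the support of $Z$. Group the particles $i,i+1,i+2$ with their partners in $\mathcal S$, if any. This group has three to five particles within a length $O(\varepsilon)$.

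The product of their fields is a Vandermonde determinant times a product of divided differences of $\hat c$. Its norm is $O(\varepsilon^3)$, and remains so after each $t_j$ with $j\in\mathcal S$ is replaced by $f(\Delta_j)$. The group's positions fill a volume $O(\varepsilon^2\ell)$. Treating the other pairs as before, term 3 is at most

$$C\varepsilon^{-2}\varepsilon^6\varepsilon^2\ell\,e^{C\varepsilon^3\ell}\le C .$$

**The norm.** Where all $t_i>6\varepsilon$ we have $\psi_T=D$. Since $\|\hat c(y')\hat c(y)\|\le C|y'-y|$, the complement of this set has probability at most $C\varepsilon^3\ell$ under $D^2$. For small $c_3$ this gives $\|\psi_T\|^2\ge\frac12$. The energy of the normalized trial state is therefore at most $E_F+C$. ∎

## References

[1] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[2] A. Lenard, J. Math. Phys. **5**, 930 (1964); **7**, 1268 (1966).

[3] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

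[4] D. B. Creamer, H. B. Thacker and D. Wilkinson, Phys. Rev. D **23**, 3081 (1981).

[5] M. Jimbo and T. Miwa, Phys. Rev. D **24**, 3169 (1981).

[6] P. J. Forrester, N. E. Frankel and M. I. Makin, Phys. Rev. A **74**, 043614 (2006).

[7] A. Yu. Cherny and J. Brand, Phys. Rev. A **79**, 043607 (2009).

[8] E. Granet and F. H. L. Essler, SciPost Phys. **9**, 082 (2020).

[9] E. J. K. P. Nandani and X.-W. Guan, arXiv:1807.07492.

[10] E. J. K. P. Nandani, R. A. Römer, S. Tan and X.-W. Guan, arXiv:1602.02494.

[11] M. Olshanii and V. Dunjko, Phys. Rev. Lett. **91**, 090401 (2003).

[12] T. Nagamiya, Proc. Phys. Math. Soc. Japan **22**, 705 (1940).

[13] F. Mazzanti, G. E. Astrakharchik, J. Boronat and J. Casulleras, Phys. Rev. Lett. **100**, 020401 (2008).

[14] O. Gamayun and M. Panfil, arXiv:2601.15108.

[15] G. E. Astrakharchik et al., arXiv:0907.5436.

[16] J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2203.17183.

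[17] J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2509.00536.

[18] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[19] E. H. Lieb, R. Seiringer and J. Yngvason, Commun. Math. Phys. **244**, 347 (2004).

[20] E. H. Lieb, R. Seiringer and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).

[21] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[22] R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, arXiv:1102.1414.
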